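\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\alpha_s}
\newcommand{\ab}{\bar\alpha}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title{Semi-inclusive jet cross sections at small $z$:\\ resummation, saturation and the range of DGLAP evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We resum the logarithms $(\as\ln z)^n$ of the inclusive jet spectrum at small energy fraction $z$, keeping the exact dependence on the jet radius $R$. For $k_T$ jets at large $N_c$, the semi-inclusive jet functions follow from a closed pair of evolution equations. For the anti-$k_T$, Cambridge/Aachen and $k_T$ algorithms, we obtain the leading two-loop small-$z$ term analytically with full color. We then derive the small-$R$ behavior of the resummed large-$N_c$ spectrum for all three algorithms. The power of $R$ predicted by DGLAP evolution is correct for Mellin moments $N>N_*\approx3.06\,\as N_c/\pi$ and fails below $N_*$. There the exponent becomes linear in $N$, and a factor $(\ln 1/R)^{-3N/(2N_*)}$ appears. The cause is a saturation of the number of jets, which sets in with geometric scaling.
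\end{abstract}

\section{Introduction}

Inclusive jet spectra are among the most precisely measured observables at the LHC, and they underlie many studies of jet substructure. Their small-$z$ region, where a jet carries a small fraction $z$ of the energy of the initiating parton, controls how many jets an event contains. The radius parameter $R$ of the jet algorithm~\cite{antikt} is often small, so that logarithms of both $R$ and $z$ can be large.

The logarithms $(\as\ln R)^n$ were first resummed in~\cite{DDSS}. Kang, Ringer and Vitev~\cite{KRV} introduced semi-inclusive jet functions $J_i(z,\omega_J,\mu)$ in Soft Collinear Effective Theory and showed that they obey timelike DGLAP equations, see also~\cite{DKL}. The dependence on the parton energy that is needed beyond leading logarithms was clarified in~\cite{vB,LMZ}. At fixed coupling, it makes the Mellin moments of the spectrum scale as powers of $R$ given by the spacelike twist-two anomalous dimensions~\cite{LMZ}. The highest accuracy reached so far is NNLO+NNLL$_R$, with two-loop jet constants extracted numerically~\cite{Generet}. All of these results treat $\as\ln z$ as small. The mean number of jets above an energy cut has been resummed at next-to-double-logarithmic accuracy, where all generalized $k_T$ algorithms agree~\cite{GGSW}.

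Soft radiation beyond double logarithms is described by the dipole cascade behind the Banfi-Marchesini-Smye (BMS) equation~\cite{DS,BMS}. This cascade exhibits BFKL dynamics~\cite{MM} and is conformally equivalent to Mueller's cascade for high-energy scattering~\cite{Mueller,Hatta}. The equivalence has been applied to soft hadrons~\cite{NR}, to non-global logarithms~\cite{Neill}, and to jets near $z=1$~\cite{CEM}. BFKL behavior has also been discussed for non-integer energy correlators~\cite{BCW}. To our knowledge, the jet spectrum at small $z$ has not been resummed at single-logarithmic accuracy, and it has not been determined for which moments DGLAP evolution gives the correct dependence on $R$.

In this paper we address both questions. We resum the terms $\as^n\ln^n z\,\ln^kR$ of the integrated spectrum for every $k$, together with their power corrections in $R$. By comparison, NNLL$_R$ resummation supplies $k\geq n-2$. We then show that the DGLAP power law holds down to a critical moment, which lies above the BFKL singularity, and we derive the law that replaces it. The all-order results hold at leading logarithmic accuracy in $z$, denoted LL$_z$, and at large $N_c$. They do not change the NNLL$_R$ predictions for $z$ of order one.

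The material is arranged as follows. Sec.~\ref{sec:two} contains the small-$z$ evolution equations and the two-loop results. In Sec.~\ref{sec:three}, we state the small-$R$ behavior and compare it with DGLAP evolution. Its derivation is given in Sec.~\ref{sec:four}, and Sec.~\ref{sec:five} contains our conclusions.

\section{Inclusive jet production at small $z$\label{sec:two}}

We consider $e^+e^-\to{\rm jet}\,X$ at center-of-mass energy $Q$, with $z=2E_J/Q$. Jets of radius $R<\pi/2$ are defined by the distances
\begin{equation}
d_{ij}=\min\big(E_i^{2p},E_j^{2p}\big)\frac{1-\cos\theta_{ij}}{1-\cos R},\qquad d_{iB}=E_i^{2p},
\end{equation}
where $p=-1,0,1$ for the anti-$k_T$, Cambridge/Aachen (C/A) and $k_T$ algorithms. We use the variables
\begin{equation}
L=\cot\frac R2,\qquad \rho=\ln L^2\simeq\ln\frac4{R^2},\qquad \ab=\frac{\as C_A}{\pi},\qquad t=\int_{zQ}^{Q}\frac{dE}{E}\,\ab(E).
\end{equation}
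LL$_z$ accuracy is the limit $\as\to0$ at fixed $t$ and $R$. In this limit, let $n(t,R)$ be the mean number of jets with energy fraction above $z$. It starts at $n(0,R)=2$, and the spectrum is
\begin{equation}
\frac z\sigma\frac{d\sigma}{dz}=\ab(zQ)\,\partial_t n(t,R).
\end{equation}

As for non-global and clustering logarithms~\cite{DS,BMS,cluster}, the relevant final states consist of the back-to-back quark pair and gluons that are strongly ordered in energy. A merged object takes the energy and direction of its harder parent, so each jet axis is the direction of a particle. All three algorithms then have the following two properties.
\begin{enumerate}
\item[(i)] \emph{Any two jet axes are at least $R$ apart.} When $i$ is declared a jet, $E_i^{2p}$ is minimal, so $d_{ij}\geq d_{iB}$ means $\theta_{ij}\geq R$ for all remaining $j$. Every later axis is the direction of one of these $j$.
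\item[(ii)] \emph{A particle with no harder particle within $R$ is a jet axis.} This holds because mergers occur only at $\theta_{ij}<R$. For the $k_T$ algorithm there are no other axes, since each particle is processed while all harder ones are still present.
\end{enumerate}

At large $N_c$, the gluons are produced by a Markov cascade in $t$~\cite{BMS}. We map directions to the complex plane by stereographic projection. Each dipole $(a,b)$ then splits independently into $(a,k)$ and $(k,b)$ at the rate
\begin{equation}\label{eq:K}
dK_{ab}(k)=\frac{d^2k}{2\pi}\frac{|a-b|^2}{|a-k|^2\,|k-b|^2}.
\end{equation}
This rate is M\"obius invariant, so we may project from any direction~\cite{Hatta}. As usual, the cascade is defined by forbidding daughters smaller than $\delta$ times their parent and letting $\delta\to0$. The logarithms of the dipole sizes $r_u$ then form a branching L\'evy process~\cite{BM}. We write $\avg{X;\mathcal A}$ for the average of $X$ times the indicator of an event $\mathcal A$.

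The jet algorithm becomes simple if we project from the direction of the observed jet. Let this direction make an angle $\theta$ with the quark. It is sent to infinity, the cone of radius $R$ around it becomes the region $|w|>L$, and the quark pair sits at $\cot(\theta/2)$ and $-\tan(\theta/2)$. Since $d\Omega=4\,d^2k/(1+|k|^2)^2$, a dipole of size $r$ radiates into this direction at the rate $r^2d\Omega/(8\pi)$. By (ii), the new gluon is a $k_T$ jet exactly when the cone is still empty. Therefore
\begin{equation}\label{eq:rate}
\partial_tn_{k_T}=\frac14\int_0^\pi d\theta\,\sin\theta\;\Big\langle\sum_u r_u^2\,;\ \text{all particles lie in }|w|<L\Big\rangle_{\!\theta}.
\end{equation}

We now rescale the disc to unit radius. Let $G_{ab}(t)$ be the probability that the cascade of $(a,b)$ stays inside the disc, and let $U_{ab}(t)$ be the average of $\sum_ur_u^2$ times the indicator of this event. After the first emission the two daughters evolve independently. Both must stay inside, and the sum over dipoles receives a contribution from each. This gives
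\begin{align}
\partial_tG_{ab}&=\int dK_{ab}(k)\Big[\Theta(1-|k|)\,G_{ak}G_{kb}-G_{ab}\Big],\label{eq:G}\\
\partial_tU_{ab}&=\int dK_{ab}(k)\Big[\Theta(1-|k|)\big(U_{ak}G_{kb}+G_{ak}U_{kb}\big)-U_{ab}\Big],\label{eq:U}
\end{align}
with $G_{ab}(0)=1$ and $U_{ab}(0)=|a-b|^2$. Eq.~(\ref{eq:G}) is the BMS equation, and Eq.~(\ref{eq:U}) is its linearization. The resummed spectrum, exact in $R$, is
\begin{equation}\label{eq:nkt}
\partial_tn_{k_T}=\frac{L^2}{4}\int_R^{\pi-R}d\theta\,\sin\theta\;U_{ab}(t),\qquad a=\frac{\cot(\theta/2)}{L},\quad b=-\frac{\tan(\theta/2)}{L}.
\end{equation}

The semi-inclusive quark jet function describes a quark and a Wilson line in the opposite direction. It is thus the limit $\theta,R\ll1$ of the same dipole. A gluon is the end of two independent dipoles, both of which must leave the cone empty. With $\xi=R/\theta<1$, the unrenormalized jet functions are given to all orders by
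\begin{equation}\label{eq:J}
z\frac{dJ_q}{d\ln\theta^2}=\frac{\ab}{2}\,\frac{U_{\xi0}(t)}{\xi^2},\qquad
z\frac{dJ_g}{d\ln\theta^2}=\ab\,\frac{U_{\xi0}(t)\,G_{\xi0}(t)}{\xi^2}.
\end{equation}
At $t=0$, these reproduce the $1/z$ poles of $P_{gq}$ and $P_{gg}$. The divergence of the $\theta$ integral at large angles is the ultraviolet divergence that leads to DGLAP evolution. For anti-$k_T$ and C/A jets, $n$ is obtained by clustering the same cascade, but we have not found closed equations.

Next we calculate the two-loop term with full color. Let $c=2C_F/C_A$, and let gluon 1 be harder than gluon 2. The strongly ordered emission density is~\cite{BCM}
\begin{equation}\label{eq:double}
c\,dK_{ab}(1)\Big[c\,dK_{ab}(2)+dK_{a1}(2)+dK_{1b}(2)-dK_{ab}(2)\Big],
\end{equation}
and a virtual gluon 1 contributes $-c^2dK_{ab}(1)\,dK_{ab}(2)$. For $k_T$ jets we project from gluon 2. The integrals over gluon 1 are then
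\begin{align}
\int_{|k|<1}dK_{ab}(k)\,\frac{|a-k|^2+|k-b|^2-|a-b|^2}{|a-b|^2}&=\ln\frac{|1-a\bar b|}{|a-b|^2},\\
\int_{|k|>1}dK_{ab}(k)&=\frac12\ln\frac{|1-a\bar b|^2}{(1-|a|^2)(1-|b|^2)}.
\end{align}
Both follow from Green's identity, since the integrands are $\nabla\ln|k-a|\cdot\nabla\ln|k-b|/\pi$ and $(\nabla\ln|k-a|-\nabla\ln|k-b|)^2/(2\pi)$. In terms of $\eta=\ln\cot(\theta/2)$, we find up to ${\cal O}(t^2)$ corrections
\begin{equation}\label{eq:kt2}
\partial_tn_{k_T}=c\int_{-\rho/2}^{\rho/2}d\eta\,\bigg\{1+t\bigg[\ln\frac{1+e^\rho}{4\cosh^2\eta}-\frac c2\ln\frac{(1+e^{-\rho})^2}{(1-e^{2\eta-\rho})(1-e^{-2\eta-\rho})}\bigg]\bigg\}.
\end{equation}
For small $R$, the square bracket integrates to $\rho^2/2-\pi^2/6-c\,\pi^2/12$.

The other two algorithms produce additional jets near each hard parton. Let $w_1,w_2$ be the angular positions of the gluons relative to that parton, in units of $R$. Gluon 2 is an additional jet if $|w_2|>1>|w_1-w_2|$ and gluon 1 has already merged with the hard parton. The latter condition is $|w_1|<1$ for anti-$k_T$ and $|w_1|<|w_1-w_2|$ for C/A. With $w=w_1/w_2$, the density~(\ref{eq:double}) becomes
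\begin{equation}
c\,d\ln|w_2|\,\frac{d^2w}{2\pi|w|^2}\bigg[c+\frac{1+|w|^2-|1-w|^2}{|1-w|^2}\bigg].
\end{equation}
The integral over $|w_2|$ gives $-\ln\max(|w|,|1-w|)$. Using the symmetry $w\to1-w$, everything reduces to
\begin{equation}\label{eq:I}
\{I_1,I_2,I_3\}=\int\limits_{|w|<|1-w|<1}\frac{d^2w}{2\pi}\ln\frac1{|1-w|}\bigg\{\frac1{|w|^2},\frac1{|1-w|^2},\frac1{|w|^2|1-w|^2}\bigg\}=\frac{\pi^2}{216}\,\{4,1,7\}.
\end{equation}
Integrals of this type are familiar from clustering logarithms~\cite{DK}. Polar coordinates around $w=1$ give $2\pi I_2=\int_0^{\pi/3}d\phi\,\ln^2(2\cos\phi)=\pi^3/108$, a classical log-sine value.

In $I_1$, the radial integral gives ${\rm Re\,Li}_2(w)$ on the boundary of the region. With $\phi=\arg w$, the reflection formula of the dilogarithm shows that this is $[\pi^2/6-\phi^2-\ln^2(2\cos\phi)]/2$ for $0<\phi<\pi/3$, and $(\pi/2-\phi)^2$ for $\pi/3<\phi<\pi/2$. Hence $\pi I_1=(11+1)\pi^3/648$. In $I_3$, we substitute $w\to w/(w-1)$ and use that $\ln|1-w|$ has zero angular average for $|w|<1$. This gives the integrand of $I_1$ over the whole region $|w|,|1-w|<1$. The first boundary value is now $\pi^2/6-\pi\phi/2+\phi^2/4$, so $\pi I_3=(20+1)\pi^3/648$.

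Counting both hard partons, the integrated bracket of Eq.~(\ref{eq:kt2}) increases by $2[c(I_1+I_2)+2I_3]$ for anti-$k_T$ and by $2[cI_1+I_3+I_2-I_1]$ for C/A. Up to power corrections in $R$, we obtain
\begin{equation}\label{eq:twoloop}
\frac z\sigma\frac{d\sigma}{dz}=c\,\ab\,\bigg\{\rho+t\bigg[\frac{\rho^2}{2}-\pi^2\big(\kappa_A+c\,\kappa_F\big)\bigg]+{\cal O}(t^2)\bigg\},\qquad
\begin{array}{c|ccc}
&\text{anti-}k_T&\text{C/A}&k_T\\\hline
\kappa_A&1/27&7/54&1/6\\
\kappa_F&1/27&5/108&1/12
\end{array}
\end{equation}
The same formula with $c=2$ holds for a color-singlet gluon pair. The highest powers of $\rho$ agree with~\cite{GGSW}. The constants enter at NNLL$_R$. Since the hard function is independent of the algorithm, their differences belong entirely to the $\ln z/z$ terms of the two-loop jet functions.

\section{The limit of small jet radius\label{sec:three}}

In order to compare with DGLAP evolution, we introduce
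\begin{equation}\label{eq:Sigma}
\Sigma(\nu,R)=\nu\int_0^\infty dt\,e^{-\nu t}\,n(t,R).
\end{equation}
At fixed coupling this is the Mellin moment $\avg{\sum_Jz_J^N}$, with $N=\ab\,\nu$. With a running coupling it is a Laplace transform in $t$, and our statements about $n(t,R)$ are unchanged.

For a parton of energy $E$, the renormalization group equation of the jet function reads~\cite{LMZ}
\begin{equation}\label{eq:RG}
\frac{d}{d\ln\mu^2}J_i(z,ER,\mu)=\sum_j\int_z^1\frac{dy}{y}\,J_j\Big(\frac zy,\,yER,\mu\Big)P_{ji}(y).
\end{equation}
Both sides refer to the same jet energy $zE$, so this is the DGLAP equation of~\cite{KRV} at fixed $\omega_J$. At fixed coupling it predicts $\Sigma\propto R^{-2\gamma}$, where $\gamma$ is the spacelike anomalous dimension~\cite{LMZ}. At our accuracy, $\gamma(\nu)$ is the root in $(0,1/2)$ of~\cite{Jaroszewicz}
\begin{equation}
\chi(\gamma)=\nu,\qquad \chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).
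\end{equation}
This root is analytic for $\nu>4\ln2\approx2.77$. We also need the constants that govern gluon saturation~\cite{MT},
\begin{equation}
\chi(\beta_*)=\beta_*\chi'(\beta_*),\qquad \beta_*\approx0.6275,\qquad v=\chi'(\beta_*)\approx4.883,\qquad \nu_*=\beta_*v\approx3.06.
\end{equation}

We write $X\asymp Y$ if $X/Y$ stays between two positive constants as $R\to0$. The constants may depend on $\nu$. Our main result is that the LL$_z$ spectrum at large $N_c$ satisfies, for the anti-$k_T$, C/A and $k_T$ algorithms,
\begin{align}
\Sigma(\nu,R)&\asymp R^{-2\gamma(\nu)},&&\nu>\nu_*,\label{eq:A}\\
\Sigma(\nu,R)&\asymp R^{-2(1-\nu/v)}\,\Big(\ln\frac1R\Big)^{-3\nu/(2\nu_*)},&&0<\nu<\nu_*.\label{eq:B}
\end{align}
In momentum space, the number of jets saturates at
\begin{equation}
t_R=\frac1v\Big(\rho+\frac{3}{2\beta_*}\ln\rho\Big).
\end{equation}
More precisely, uniformly in $s$ and $t$,
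\begin{equation}\label{eq:C}
n(t_R-s,R)\asymp\frac{(1+s)\,e^{-\nu_*s}}{R^2}\quad\text{for }0\leq s\leq\frac{\sqrt\rho}{12},\qquad\quad n(t,R)\asymp\frac1{R^2}\quad\text{for }t\geq t_R.
\end{equation}

Eq.~(\ref{eq:A}) confirms the DGLAP power law without assuming collinear factorization. Eq.~(\ref{eq:B}) shows that this law fails below $N_*=\ab\,\nu_*$, where $\gamma(\nu)$ is still analytic. The exponent leaves the twist-two trajectory along its tangent, so the BFKL branch point at $\nu=4\ln 2$ is never reached. At $\nu=\nu_*$ itself, monotonicity in $\nu$ fixes the exponent to be $1-\beta_*$, and we do not determine the logarithmic factor. The transition resembles the freezing of directed polymers on trees~\cite{DSpohn}. Eq.~(\ref{eq:C}) has the form of geometric scaling in high-energy scattering~\cite{MT}.

The dilute region follows from Eq.~(\ref{eq:A}) by the G\"artner-Ellis theorem~\cite{DZ}, because $-\gamma'(\nu)$ covers the interval $(0,1/v)$. For $0<\tau<1/v$,
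\begin{equation}
\lim_{R\to0}\frac{\ln n(\tau\rho,R)}{\rho}=\min_{0<\gamma<1/2}\big[\gamma+\tau\chi(\gamma)\big].
\end{equation}
For small $\tau$ this reduces to the double-logarithmic result $\ln n\simeq2\sqrt{t\rho}$ of~\cite{GGSW}.

The failure of the DGLAP power law does not depend on our approximations. Property (i) is exact for the C/A algorithm with any recombination scheme. The cones of radius $R/2$ around the axes are then disjoint, so an event has at most $n_{\max}=1/\sin^2(R/4)$ jets. For $0<N<N'$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\Big\langle\sum_Jz_J^N\Big\rangle\leq n_{\max}^{\,1-N/N'}\,\Big\langle\sum_Jz_J^{N'}\Big\rangle^{N/N'}.
\end{equation}
If the moments scale as $R^{-2\Gamma(N)}$, the ratio $[1-\Gamma(N)]/N$ therefore cannot increase with $N$. This holds at any coupling and for any $N_c$. For the twist-two exponent the ratio is proportional to $\beta/\chi(\beta)$, with $\beta=1-\gamma$, and it does increase on $4\ln2<\nu<\nu_*$. The power law is thus excluded on every subinterval of this range. The exponent in Eq.~(\ref{eq:B}) is the one for which the ratio stays constant.

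\section{Derivation of the small-$R$ limit\label{sec:four}}

We derive Eqs.~(\ref{eq:A}), (\ref{eq:B}) and (\ref{eq:C}) by relating the number of jets to the diameter of a planar cascade. Let this cascade start from a dipole of unit size, and define
\begin{equation}
x_u=\ln r_u^2,\qquad M_t=\max_ux_u,\qquad Z_\beta(t)=\sum_ur_u^{2\beta}.
\end{equation}
Let $e^{D_t/2}$ be the diameter of the set of all particles at time $t$. The variable $D_t$ is nondecreasing. The statistics of the largest dipole have been studied in~\cite{MuMu}, but we also need the diameter, which can be built up from many small dipoles. Below, $\lesssim$ denotes an inequality up to a constant factor, $m$ and $j$ are integer times, and $|u|=j$ labels the dipoles present at time $j$.

\paragraph{Moments.} Let $0<\beta<1$. The splitting of a dipole of size $r$ changes $Z_\beta$ by $r^{2\beta}\Delta(k)$, where $\Delta=|k|^{2\beta}+|1-k|^{2\beta}-1$. Since $\int dK_{01}\,\Delta=\chi(\beta)$, we have $\avg{Z_\beta(t)}=e^{t\chi(\beta)}$. For $1<q\leq2$ and $q\beta<1$, the integral $\kappa=\int dK_{01}|\Delta|^q$ converges at $k=0$, $1$ and $\infty$. The inequality $(Z+y)^q\leq Z^q+qZ^{q-1}y+2|y|^q$, valid for $Z\geq0$ and $Z+y\geq0$, gives
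\begin{equation}\label{eq:Lq}
\partial_t\big\langle Z_\beta^q\big\rangle\leq q\,\chi(\beta)\big\langle Z_\beta^q\big\rangle+2\kappa\,e^{t\chi(q\beta)}.
\end{equation}
Hence $\langle Z_\beta^q\rangle$ is finite. The resulting bound is uniform in the cutoff $\delta$, because $\Delta$ is absolutely integrable. See~\cite{IM} for general results of this kind. The diameter is at most the total length $Z_{1/2}$ of the color chain. Markov's inequality with $q=2\beta'$ then gives, for every $1/2<\beta'<1$,
\begin{equation}\label{eq:D1}
\PP(D_1>h)\lesssim e^{-\beta'h}.
\end{equation}

We also use the standard many-to-one formula~\cite{Lyons,Mallein}. If $u_i$ is the ancestor of $u$ at time $i$, then
\begin{equation}\label{eq:mto}
\Big\langle\sum_{|u|=j}F(x_{u_1},\dots,x_{u_j})\Big\rangle=e^{j\chi(\beta)}\,\EE\big[e^{-\beta S_j}F(S_1,\dots,S_j)\big].
\end{equation}
Here $S_j$ is a random walk whose steps have mean $\chi'(\beta)$ and variance $\chi''(\beta)$.

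\paragraph{From jets to the diameter.} By (i), the cones of radius $R/2$ around the jet axes are disjoint, and each has solid angle $4\pi\sin^2(R/4)$. Suppose that a given direction lies in one of them, and project from it. Some particle then has $|w|\geq\cot(R/4)\geq2L$. The initial dipole has size $2/\sin\theta$ and the origin lies between its ends. We must therefore have $\sin\theta\leq e^{D_t/2}/L$, where $D_t$ refers to the rescaled cascade and its law is independent of the direction. The directions with $\sin\theta\leq s$ fill a solid angle of at most $4\pi\min(1,s^2)$. Integrating over directions, we find
\begin{equation}\label{eq:upper}
n(t,R)\leq\frac{\avg{\min(1,e^{D_t-\rho})}}{\sin^2(R/4)}\lesssim1+\int_0^\rho dx\,e^x\,\PP(D_t>x).
\end{equation}

For a lower bound, (ii) gives $n\geq n_{k_T}$. We restrict Eq.~(\ref{eq:rate}) to $\pi/6<\theta<5\pi/6$, where the initial size lies between 2 and 4. All particles are inside the disc if $D_t\leq\rho-3$, so
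\begin{equation}
\partial_tn_{k_T}\geq\avg{Z_1(t)\,;\,D_t\leq\rho-3}.
\end{equation}
Choose $c_0>0$ such that $\int_0^1dt\,Z_1\geq c_0$ with probability at least $1/2$. If $M_m>\rho-A$, the descendants of the largest dipole alone give $\int_m^{m+1}dt\,Z_1\geq c_0e^{\rho-A}$ with conditional probability at least $1/2$. Thus, for every $A$,
\begin{equation}\label{eq:lower}
n(m+1,R)\geq c_0\,e^{\rho-A}\Big[\tfrac12\PP(M_m>\rho-A)-\PP(D_{m+1}>\rho-3)\Big].
\end{equation}

It remains to bound $D_m$ from above and $M_m$ from below. For $|u|=j$, let $e^{d_u/2}$ be the diameter of the set formed by the ends of $u$ and all gluons that descend from $u$ up to time $j+1$. Then $d_u-x_u$ is independent of the past and distributed as $D_1$. Following the ancestors of any particle shows that its distance from either initial end is at most $\sum_{j<m}\max_{|u|=j}e^{d_u/2}$. Since $\sum_{l\geq1}l^{-2}<2$,
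\begin{equation}\label{eq:union}
D_m>x\quad\Longrightarrow\quad d_u>x-4\ln(m-j)-3\ \ \text{for some }u\text{ with }|u|=j<m.
\end{equation}

\paragraph{Moments above the transition.} Let $\nu>\nu_*$ and $\beta=1-\gamma(\nu)$, so that $\beta>\beta_*$ and $\chi(\beta)=\nu$. We claim that for $x\geq0$
\begin{equation}\label{eq:claim}
\sum_me^{-\nu m}\,\PP(D_m>x)\;\lesssim\;e^{-\beta x}\;\lesssim\;\sum_me^{-\nu m}\,\PP(M_m>x).
\end{equation}

For the first inequality, take $\beta<\beta'<1$. By Eq.~(\ref{eq:D1}), a given dipole satisfies the condition in Eq.~(\ref{eq:union}) with probability $\lesssim(m-j)^4\min(1,e^{\beta'(x_u-x)})$. We sum over $m-j$ with the weight $e^{-\nu(m-j)}$ and apply Eq.~(\ref{eq:mto}). The left side of Eq.~(\ref{eq:claim}) is then bounded by a constant times
\begin{equation}
e^{-\beta x}\sum_j\EE\,g(S_j-x),\qquad g(h)=\min\big(e^{-\beta h},\,e^{(\beta'-\beta)h}\big).
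\end{equation}
A walk with positive drift visits each unit interval a uniformly bounded number of times on average. Since $g$ decays exponentially in both directions, the sum is bounded.

For the second inequality, we use the spinal decomposition~\cite{Lyons,Mallein}. It realizes $S_j$ as the line of descent of a marked dipole. The sets of daughters produced along this line in successive unit times are independent and identically distributed, and the unmarked daughters evolve as ordinary cascades. Let $\mathcal N$ be the number of dipoles with $x_u>x$ at time $m$. Assigning the weight $1/\mathcal N$ to each of them gives
\begin{equation}\label{eq:spine}
e^{-\nu m}\,\PP(M_m>x)=\EE\big[e^{-\beta S_m}/\mathcal N\,;\,S_m>x\big].
\end{equation}
A dipole at $x'$ has on average at most $e^{\beta_*(x'-x+vl)}$ descendants above $x$ after a time $l$. Let $\Xi_i$ be the sum of $e^{\beta_*(x_u-S_{i-1})}$ over the unmarked daughters of step $i$. If $x<S_m\leq x+B$, the mean of $\mathcal N$, given all steps along the marked line, is at most
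\begin{equation}
1+e^{\beta_*B}\sum_{i=1}^m\Xi_i\,e^{-\beta_*[S_m-S_{i-1}-v(m-i)]}.
\end{equation}
We apply Jensen's inequality to $1/\mathcal N$ and reverse the order of the $m$ steps, which changes neither their law nor $S_m$. The last sum is then at most
\begin{equation}
Y=\sum_{i=1}^\infty\Xi_i\,e^{-\beta_*[S_i-v(i-1)]}.
\end{equation}
This series converges almost surely. Indeed, the drift $\chi'(\beta)$ exceeds $v$, and $\EE\ln(1+\Xi_1)\leq e^{-\nu}\avg{Z_\beta(1)\ln[1+Z_{\beta_*}(1)]}$ is finite by Eq.~(\ref{eq:Lq}) and H\"older's inequality. Summing Eq.~(\ref{eq:spine}) over $m$ gives
\begin{equation}
\sum_me^{-\nu m}\,\PP(M_m>x)\geq e^{-\beta(x+B)}\,\EE\bigg[\frac{\#\{m:\,x<S_m\leq x+B\}}{1+e^{\beta_*B}\,Y}\bigg].
\end{equation}
For a walk with positive drift and finite variance, the mean overshoot of the level $x$ is bounded uniformly in $x\geq 0$~\cite{Lorden}. For large fixed $B$, the numerator is therefore at least one with probability at least $3/4$. Likewise, $Y$ lies below some constant with probability at least $3/4$. This proves Eq.~(\ref{eq:claim}).

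Because $n$ is nondecreasing in $t$, we have $\Sigma\asymp\sum_me^{-\nu m}n(m,R)$. Inserting Eq.~(\ref{eq:claim}) into Eq.~(\ref{eq:upper}) gives $\Sigma\lesssim e^{(1-\beta)\rho}$. Inserting it into Eq.~(\ref{eq:lower}) gives, for $\rho\geq A\geq3$,
\begin{equation}
\Sigma\geq e^{(1-\beta)\rho-A}\big(C_1e^{\beta A}-C_2\big),
\end{equation}
where $C_{1,2}>0$ do not depend on $A$. Choosing $A$ large establishes Eq.~(\ref{eq:A}).

\paragraph{The saturation front.} Let $\ell_m=vm-\frac{3}{2\beta_*}\ln m$ for $m\geq1$. We show that
\begin{align}
\PP(M_m>\ell_m+y)&\gtrsim(1+y)\,e^{-\beta_*y},&&0\leq y\leq\sqrt m,\label{eq:Mtail}\\
\PP(D_m>\ell_m+y)&\lesssim(1+y)\,e^{-\beta_*y},&&y\geq0.\label{eq:Dtail}
\end{align}
We use two results of Ref.~\cite{Mallein}. The first, from its Sec.~4, concerns a supercritical branching random walk whose first-generation positions $V$ satisfy
\begin{equation}
\Big\langle\sum e^V\Big\rangle=1,\quad\Big\langle\sum Ve^V\Big\rangle=0,\quad\Big\langle\sum V^2e^V\Big\rangle<\infty,\quad\Big\langle\sum e^V\ln_+^2\sum(1+V_+)e^V\Big\rangle<\infty.
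\end{equation}
It states that the maximum at time $m$ is at least $-\frac32\ln m+y$ with probability $\gtrsim(1+y)e^{-y}$, for $0\leq y\leq\sqrt m$. We take $V=\beta_*(x_u-v|u|)$. The first three conditions follow from the definition of $\beta_*$ and $v$, and the last from Eq.~(\ref{eq:Lq}) and H\"older's inequality. This gives Eq.~(\ref{eq:Mtail}).

The second result is the ballot estimate in Lemma~3.1 of~\cite{Mallein}. Let $T_i$ be a centered walk with finite variance, and let $|f(i)|\leq Ci^{1/3}$ and $|f(j)-f(i)|\leq C(j-i)^{1/3}$ for $0\leq i\leq j$. For $y>0$ and $h\geq0$,
\begin{equation}\label{eq:ballot}
\PP\Big(T_i\leq y+f(i)\text{ for all }i\leq j,\ \ y+f(j)-T_j\in[h,h+1]\Big)\lesssim\frac{(1+y)(1+h)}{(j+1)^{3/2}}.
\end{equation}
We adapt the curved barrier of that reference to the diameter, and set
\begin{equation}
b_j=vj+y-C_0-\frac{3}{2\beta_*}\ln\frac{m+1}{m+1-j},\qquad0\leq j<m.
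\end{equation}
This sequence is increasing. Its logarithmic term satisfies the conditions on $f$ uniformly in $m$, because the logarithm changes by at most $\ln(1+j-i)$ between $i$ and $j$. For a large enough constant $C_0$, we have $b_j\leq\ell_m+y-4\ln(m-j)-3$ for all $j<m$. We may assume $y>C_0$, since Eq.~(\ref{eq:Dtail}) is trivial otherwise.

If $D_m>\ell_m+y$, Eq.~(\ref{eq:union}) provides a dipole $u$ with $d_u>b_{|u|}$. Choose one with minimal $j=|u|$. Its ancestors satisfy $x_{u_i}\leq d_{u_{i-1}}\leq b_{i-1}\leq b_i$ for $1\leq i\leq j$. We now apply Eq.~(\ref{eq:D1}) with $\beta'>\beta_*$, Eq.~(\ref{eq:mto}) with $\beta=\beta_*$, and Eq.~(\ref{eq:ballot}) with $T_i=S_i-vi$. The result is
\begin{align}
\PP(D_m>\ell_m+y)&\lesssim\sum_{j<m}e^{\nu_*j-\beta_*b_j}\,\EE\Big[e^{-(\beta'-\beta_*)(b_j-S_j)}\,;\,S_i\leq b_i\text{ for all }i\leq j\Big]\nonumber\\
&\lesssim(1+y)\,e^{-\beta_*y}\sum_{j<m}\frac{(m+1)^{3/2}}{(m+1-j)^{3/2}\,(j+1)^{3/2}}.
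\end{align}
The last sum is bounded uniformly in $m$, which proves Eq.~(\ref{eq:Dtail}).

\paragraph{Moments below the transition.} For an integer time $m=t_R-s\geq1$, we set
\begin{equation}
y=\rho-\ell_m=vs-\frac{3}{2\beta_*}\ln\frac\rho m.
\end{equation}
Eq.~(\ref{eq:upper}) gives $n\lesssim e^\rho$ at all times. Combining it with Eq.~(\ref{eq:Dtail}) and using $\beta_*<1$, we also find
\begin{equation}\label{eq:nup}
n(m,R)\lesssim e^\rho\,(1+|y|)\,e^{-\beta_*y}.
\end{equation}
For the converse, let $8\leq A\leq y\leq\sqrt m$. Then $\rho-3-\ell_{m+1}$ lies in $[y-8,y]$, and $1+y-A\geq(1+y)/(1+A)$. Eqs.~(\ref{eq:lower}), (\ref{eq:Mtail}) and (\ref{eq:Dtail}) give
\begin{equation}\label{eq:nlow}
n(m+1,R)\geq e^{\rho-A}\,(1+y)\,e^{-\beta_*y}\Big(\frac{C_3\,e^{\beta_*A}}{1+A}-C_4\Big),
\end{equation}
where $C_{3,4}>0$ do not depend on $A$. The bracket is positive for large fixed $A$. In the range $0\leq s\leq\sqrt\rho/12$, we have $y=vs+{\cal O}(1)$ and $y\leq\sqrt m$ at large $\rho$. Monotonicity in $t$ extends Eqs.~(\ref{eq:nup}) and (\ref{eq:nlow}) to non-integer times, and extends the lower bound to all later times. This proves Eq.~(\ref{eq:C}).

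Finally, for all $1\leq m\leq t_R$ we have $1\lesssim\rho/m\leq v(1+s)$. Eq.~(\ref{eq:nup}) therefore implies $n(m,R)\lesssim e^\rho(1+s)^{5/2}e^{-\nu_*s}$. For $0<\nu<\nu_*$, the terms of $\sum_me^{-\nu m}n(m,R)$ are then bounded by a sequence that decays exponentially on both sides of $m=t_R$, so $\Sigma\lesssim e^{\rho-\nu t_R}$. Conversely, $\Sigma\geq e^{-\nu t_R}\,n(t_R,R)\gtrsim e^{\rho-\nu t_R}$. Since
\begin{equation}
e^{\rho-\nu t_R}=e^{(1-\nu/v)\rho}\,\rho^{-3\nu/(2\nu_*)},
\end{equation}
we arrive at Eq.~(\ref{eq:B}).

\section{Conclusions\label{sec:five}}

We have extended the resummation of semi-inclusive jet cross sections to the region $\as\ln(1/z)\gtrsim1$. For $k_T$ jets at large $N_c$, the spectrum and the jet functions follow from the closed equations~(\ref{eq:G}) and (\ref{eq:U}), which keep the full dependence on $R$. For the anti-$k_T$, C/A and $k_T$ algorithms, we obtained the two-loop small-$z$ constants analytically with full color. For the same three algorithms, we determined the small-$R$ behavior of the resummed moments on both sides of $N_*\approx3.06\,\as N_c/\pi$, up to bounded factors. DGLAP evolution gives the correct power of $R$ above $N_*$. Below it, the moments are dominated by energies at which the jets fill a finite fraction of the sphere, and they follow Eq.~(\ref{eq:B}).

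These results are asymptotic, and we have not assessed their size at present collider energies. That would require a numerical solution of the evolution equations, corrections beyond LL$_z$, and a matching to NNLL$_R$ resummation. It also remains open whether the exponent allowed by Eq.~(\ref{eq:holder}) is attained at finite $N_c$ or finite coupling. We expect the same methods to apply to subjet spectra and to non-integer energy correlators.

\end{document}
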